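\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\Sh}{\widehat{\boldsymbol{\Sigma}}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Em}{\mathbf{E}}
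\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Wm}{\mathbf{W}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\hh}{{\sf H}}
\newcommand{\risk}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\title{Uplink-to-Downlink Covariance Conversion from Noisy Pilots: Sharp Limits for Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much uplink (UL) pilots reveal about the downlink (DL) channel covariance in frequency division duplexing massive MIMO. Earlier guarantees start from the exact UL covariance and bound absolute errors, which do not control interference nulling. Here the data are $T$ noisy pilots, the angular power spread function is arbitrary, and the error is measured relative to the true signal-plus-noise power along every beam. The array may be linear or planar, regular or irregular, provided that it oversamples a convex aperture. Let $\nu$ be the ratio of the UL carrier to the DL carrier. On a DL sub-array whose linear size is a fraction $\alpha<\nu$ of the aperture, we prove that the minimax number of pilots for accuracy $\epsilon$ has order $\epsilon^{-2}(\log N+(\log\kappa/\log\log\kappa)^d)$, where $N$ is the number of antennas, $d$ is the dimension of the array and $\kappa$ is the array signal-to-noise ratio. An estimator that is linear in the sample covariance attains this rate. For $\alpha>\nu$, no estimator is uniformly accurate with subexponentially many pilots. For uniform arrays and $1/2<\nu<1$, we also find exactly what is lost on the whole DL array. The best worst-case fraction of the optimal power that an estimated dominant subspace can capture is $2^{-d}$, however small the duplex gap. The best worst-case factor by which the cost of channel feedback grows is $\nu^{-d}$.
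\end{abstract}

\section{Introduction}
Consider a base station (BS) whose $N$ antennas sit at the points of a set $\cR\subset\R^d$, with $d=1$ for a linear array and $d=2$ for a planar one. Under \textit{frequency division duplexing} (FDD), it receives in the \textit{uplink} (UL) at a carrier $f_{\rm ul}$ and transmits in the \textit{downlink} (DL) at a carrier $f_{\rm dl}$. We write $\nu=f_{\rm ul}/f_{\rm dl}$. A typical value is $0.9$.

A plane wave is described by the component $\xi$ of its UL wave vector along the array. The possible values of $\xi$ form a compact set $\cK\subset\R^d$ with nonempty interior. Under uncorrelated scattering, the channel of a user in slot $t$ is a circularly symmetric Gaussian field $h_t(y)$, $y\in\R^d$. Its covariance on a finite set $\cX$ is
\begin{equation}
\Sg_\cX=\int_\cK \av_\cX(\xi)\av_\cX(\xi)^\hh\,\gamma(d\xi),
\end{equation}
where $\av_\cX(\xi)=(e^{j\ip{y}{\xi}})_{y\in\cX}$. The positive measure $\gamma$ is the angular \textit{power spread function} (PSF). Changing the carrier has the same effect as dilating the array, so the UL and DL covariances are $\Sg_{\rm ul}=\Sg_\cR$ and $\Sg_{\rm dl}=\Sg_{\cR/\nu}$.

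The BS needs $\Sg_{\rm dl}$ for beamforming and for compressing channel feedback, but it observes only the UL. Haghighatshoar, Barzegar Khalilsarai and Caire \cite{HKC} proved that, for an oversampled \textit{uniform linear array} (ULA), the exact matrix $\Sg_{\rm ul}$ determines an initial range of the entries of $\Sg_{\rm dl}$ up to exponentially small errors. They evaluated the resulting loss on the whole array by simulation and left higher-dimensional arrays open. Cavalcante, Miretti and Sta\'nczak \cite{CMS} gave entrywise bounds for general arrays, for square-integrable PSFs and again from the exact $\Sg_{\rm ul}$. Many conversion methods are now available, including projection methods \cite{MCS,Luo}, parametric fitting \cite{Yang} and learning \cite{DGS,Zerin}.

These guarantees leave out two things that matter to a BS. First, it has only tens to hundreds of noisy pilots \cite{Yang}, and the simulations in \cite{Dual} find this to be the main source of error. Second, an absolute error bound says little about the directions in which the user receives almost nothing.

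\begin{example}
Take $N=256$ and a line-of-sight user received $20$\,dB above the noise at each antenna. The largest eigenvalue of $\Sg_{\rm dl}$ is $44$\,dB above the noise. An estimate with $1\%$ error in operator norm may then report a null along a beam that in fact reaches this user $24$\,dB above the noise. \hfill$\lozenge$
\end{example}

For a ULA within a single band, polylogarithmically many samples are known to give a small error relative to the \emph{largest} eigenvalue \cite{ELMM}; see \cite{CRZ} for smooth spectra. Accuracy along \emph{every} beam is a stronger requirement. The sample covariance needs order $N$ samples to meet it, as in the rule of Reed, Mallett and Brennan \cite{RMB}.

\subsection{Contribution}
We determine the minimax error of the end-to-end problem, from noisy UL pilots to the power along every DL beam. We keep the two channel assumptions of \cite{HKC}.

\smallskip
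\noindent{\bf A1. Stationarity:} The BS observes i.i.d.\ pilots $\mathbf{x}_t=h_t|_\cR+\mathbf{n}_t$, $t=1,\dots,T$, where the noise $\mathbf{n}_t\sim\CN(0,\Id)$ is independent of the channel.

\smallskip
\noindent{\bf A2. Reciprocity:} The PSF is the same in both bands. \hfill$\lozenge$
\smallskip

We assume no smoothness, sparsity or separation of $\gamma$. Theorem~\ref{thm:main} locates a threshold at a fraction $\nu$ of the aperture. Below it, polylogarithmically many pilots suffice, and we find their number up to a constant factor. Above it, subexponentially many do not suffice. Theorems~\ref{thm:power} and~\ref{thm:feedback} give the exact worst-case losses on the whole DL array, the first in the distortion measure used in \cite{HKC}.

Our estimator is built from classical parts: spatial resampling \cite{KS}, spatial smoothing \cite{SWK}, and their combination \cite{FW}. A first-order finite-sample analysis of smoothing appears in \cite{RR}. What is new here is a guarantee that holds for all PSFs and all beams, together with the matching lower bounds.

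\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the positive semidefinite order. The ball of radius $r$ about the origin is $B_r$, and $\lambda$ is the uniform probability measure on the torus $[-\pi,\pi)^d$. Positive constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on the fixed geometry, on $\nu$ and on $\alpha$.

\section{Problem Statement}
The array consists of the points of a fixed pattern $\Lambda\subset\R^d$ inside a growing aperture:
\[
\cR=\Lambda\cap D\Omega .
\]
Here $\Omega$ is a convex body with the origin in its interior, and $D$ is large. Distances between points of $\Lambda$ are bounded below, and every point of $\R^d$ is within a fixed distance $r_1$ of $\Lambda$. Thus $N\asymp D^d$.

\smallskip
\noindent{\bf A3. Oversampling:} For some $\eta>0$ there are coefficients $b_r(y)$, with $\sup_y\sum_{r\in\Lambda}|b_r(y)|<\infty$, such that
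\[
e^{j\ip{y}{\xi}}=\sum_{r\in\Lambda}b_r(y)e^{j\ip{r}{\xi}}
\]
for all $y\in\R^d$ and $\xi\in\cK+B_\eta$. \hfill$\lozenge$
\smallskip

A lattice satisfies A3 when the translates of $\cK$ by the reciprocal lattice are disjoint. To see this, multiply $e^{j\ip{y}{\xi}}$ by a smooth cutoff and expand in a Fourier series. The ULA of \cite{HKC} is the case $\Lambda=\Z$, $\cK=[-\pi\varrho,\pi\varrho]$, and any $\varrho<1$ is allowed. For irregular patterns, Beurling's balayage theorem \cite{Beurling} gives A3 whenever $\cK\subset B_a$ and $ar_1<\pi/2$. Physically, it is enough that $r_1$ be less than a quarter of a wavelength.

For $0<\alpha\le1$, the sub-array $\Lambda\cap\alpha D\Omega$ has DL covariance $\Sg_\cY$, where
\[
\cY=(\Lambda\cap\alpha D\Omega)/\nu .
\]
Put $\Rm_\cY=\Sg_\cY+\Id$. The loss of a Hermitian estimate $\Sh$ is
\begin{equation}
\ell=\big\|\Rm_\cY^{-1/2}(\Sh-\Sg_\cY)\Rm_\cY^{-1/2}\big\|.
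\end{equation}
So $\ell\le\epsilon$ means that the signal-plus-noise power of every beam is predicted within a factor $1\pm\epsilon$.

\begin{problem}
Given a bound $\rho\ge1$ on the per-antenna signal-to-noise ratio (SNR), find the minimax error
\[
\risk=\inf_{\Sh}\ \sup_{\gamma(\cK)\le\rho}\ \E\min\{1,\ell\},
\]
where the infimum is over all functions of the $T$ pilots. \hfill$\lozenge$
\end{problem}

\section{Summary of the Results}
\subsection{Main Result and Algorithmic Implications}
Let $\kappa=N\rho$ be the array SNR, and put
\begin{equation}
v=\log N+\Big(\frac{\log\kappa}{\log\log\kappa}\Big)^d .
\end{equation}

\begin{theorem}\label{thm:main}
Assume A1--A3, and fix $\nu>0$ and $\alpha\in(0,1]$. There are $c,C>0$ such that the following hold for all large $D$ and all $\rho,T\ge1$ with $\rho T\le e^{cD}$.

\noindent{\bf 1.} If $\alpha<\nu$, then
\[
c\min\{1,\sqrt{v/T}\}\le\risk\le C\min\{1,\sqrt{v/T}\},
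\]
and Algorithm~\ref{alg} attains the upper bound.

\noindent{\bf 2.} If $\alpha>\nu$, then $\risk\ge c$.
\end{theorem}

Below the threshold, accuracy $\epsilon$ therefore costs order $v/\epsilon^2$ pilots. For a linear array at fixed SNR this is order $\epsilon^{-2}\log N$. Algorithm~\ref{alg} uses neither $\rho$ nor any information on $\gamma$. Its ingredients are defined in Sections~\ref{sec:tools} and~\ref{sec:upper}.

\begin{algorithm}[h]
\caption{UL-DL conversion from noisy pilots}\label{alg}
\begin{algorithmic}[1]
\State Form $\Sm=\frac1T\sum_t\mathbf{x}_t\mathbf{x}_t^\hh-\Id$.
\State Interpolate onto a virtual lattice: $\Wm_1\Sm\Wm_1^\hh$.
\State Take a tapered average $\cM$ over shifted sub-arrays.
\State Interpolate onto the DL positions, and output
\[
\Sh=\Wm_2\,\cM(\Wm_1\Sm\Wm_1^\hh)\,\Wm_2^\hh .
\]
\end{algorithmic}
\end{algorithm}

The guarantee transfers directly to null steering. Suppose that $\ell\le\epsilon<1$, let $\av$ be any steering vector, and take $\mathbf{w}=(\Sh+\Id)^{-1}\av$. By the Kantorovich inequality, $\mathbf{w}$ attains at least $1-\epsilon^2$ times the largest possible value of the signal-to-leakage-plus-noise ratio $|\mathbf{w}^\hh\av|^2/\mathbf{w}^\hh\Rm_\cY\mathbf{w}$.

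\subsection{Underlying Trade-offs on the Whole Array}\label{sec:whole}
When $\nu<1$, part 2 of Theorem~\ref{thm:main} shows that something must be lost on the whole DL array. We compute this loss for uniform arrays with $M$ antennas per side, so that $\Lambda=\Z^d$, $\Omega$ is a cube and $N=M^d$. Throughout this subsection, A1--A3 hold and $1/2<\nu<1$. The bound $\rho>1$ is fixed, suprema are over PSFs with $1\le\gamma(\cK)\le\rho$, and
\[
M\to\infty,\qquad T/v\to\infty,\qquad \log T=o(M).
\]

Let $s_k(\Am)$ be the sum of the $k$ largest eigenvalues of $\Am$. Suppose that the BS uses its pilots to choose an ordered orthonormal basis, and let $\Pm_k$ project onto the first $k$ vectors. The distortion measure of \cite{HKC} is
\[
\vartheta=\max_{1\le k\le N}\Big(1-\frac{\tr(\Pm_k\Sg_{\rm dl})}{s_k(\Sg_{\rm dl})}\Big).
\]

\begin{theorem}\label{thm:power}
The minimax distortion $\inf\sup_\gamma\E\vartheta$ converges to $1-2^{-d}$.
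\end{theorem}

The worst-case loss in gain is thus $3$\,dB for a linear array and $6$\,dB for a square array. It does not shrink as $\nu\to1$.

Next, suppose that the user describes its DL channel $\mathbf{h}$ through the test channel $\CN(\mathbf{h},\Id)$, with a codebook drawn from $\CN(0,\Qm)$. We define the feedback cost as the mean divergence between these two laws:
\[
\cL(\Qm,\gamma)=\log\det\Qm+\tr\big(\Qm^{-1}(\Sg_{\rm dl}+\Id)\big)-N .
\]
Its minimum over $\Qm\succ0$ is $\cI(\gamma)=\log\det(\Sg_{\rm dl}+\Id)$. A \emph{rule} chooses $\Qm$ from the UL pilots.

\begin{theorem}\label{thm:feedback}
{\bf 1.} For each $a>\nu^{-d}$ there is a rule such that, for every $\epsilon>0$,
\[
\sup_\gamma\Pr\{\cL>a\cI+\epsilon N\}\to0 .
\]
For each fixed $\gamma$, the same rule has $(\cL-\cI)/N\to0$ in probability.

\noindent{\bf 2.} For each $a<\nu^{-d}$ there are $\rho$ and $\epsilon>0$ such that every rule has
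\[
\sup_\gamma\Pr\{\cL>a\cI+\epsilon N\}\ge2^{-d}-o(1).
\]
\end{theorem}

The PSFs that force these losses oscillate on the scale $1/M$. There is therefore no conflict with the small distortion that \cite{HKC} observes for one fixed PSF.

\subsection{Changing the Bands or the Aperture}
If $\nu>1$, part 1 of Theorem~\ref{thm:main} applies with $\alpha=1$, and the whole DL covariance is learned. If $\nu<1$, the same is achieved by adding receive-only antennas that enlarge the UL aperture by any factor above $1/\nu$. By part 2, a factor below $1/\nu$ is not enough. For $\nu=0.9$ the required margin is about $11\%$ per dimension.

\section{Interpolation and Smoothing}\label{sec:tools}
\subsection{Local Interpolation}
With $\sinc t=\sin t/t$, define
\[
\psi_{m,b}(y)=\prod_{i=1}^d\sinc^m(by_i/m).
\]
This is the Fourier transform of a probability density on $[-b,b]^d$, and
\begin{equation}\label{eq:psi}
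|\psi_{m,b}(y)|\le\prod_i\min\{1,m/(b|y_i|)\}^m .
\end{equation}
In particular, $|\psi_{m,b}(y)|\le e^{-m}$ when $\|y\|\ge e\sqrt d\,m/b$.

\begin{proposition}\label{prop:interp}
Assume A3, and let $\Delta\ge1$. There are weights $W(y,r)$, for $y\in\R^d$ and $r\in\Lambda$, that vanish for $\|y-r\|>\Delta$ and satisfy
\begin{gather}
|W(y,r)|\le C(1+\|y-r\|)^{-d-1},\label{eq:Wdecay}\\
\sup_{\xi\in\cK}\Big|e^{j\ip{y}{\xi}}-\sum_rW(y,r)e^{j\ip{r}{\xi}}\Big|\le Ce^{-c\Delta}.\label{eq:Werr}
\end{gather}
If $y$ ranges over a uniformly separated set, the matrix $(W(y,r))$ has norm at most $C$.
\end{proposition}

\begin{proof}
Take $b=\eta/(2\sqrt d)$, $m=\lfloor b\Delta/(e\sqrt d)\rfloor$ and $\psi=\psi_{d+1,b}\psi_{m,b}$, omitting the second factor if $m=0$. Then $\psi$ is the Fourier transform of a probability measure on $B_\eta$. Apply A3 at $\xi+\zeta$, multiply by $e^{-j\ip{y}{\zeta}}$, and integrate over $\zeta$ against this measure. The result is
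\[
e^{j\ip{y}{\xi}}=\sum_rb_r(y)\psi(r-y)e^{j\ip{r}{\xi}},\qquad\xi\in\cK .
\]
Keep the terms with $\|y-r\|\le\Delta$. By \eqref{eq:psi}, their coefficients satisfy \eqref{eq:Wdecay}, and the discarded terms total at most $Ce^{-m}$. The norm bound follows from \eqref{eq:Wdecay} and Schur's test.
\end{proof}

Rounding $y$ to a sufficiently fine grid preserves these bounds, so we may take $W$ measurable in $y$.

\subsection{Degrees of Freedom in One Angular Cell}
For the rest of this section, let $\cV\subset\{-n,\dots,n\}^d$, and let $L$ be a positive integer with $L\le n\le AL$. Constants depend only on $d$ and $A$. Write $\av=\av_\cV(\theta)$ for $\theta$ on the torus. Given $\bar\mu\ge1$, put
\[
k_0=\frac{\log(16\bar\mu n)}{\log\log(16\bar\mu n)} .
\]
The next bound reflects the rapid decay of the prolate eigenvalues \cite{Slepian}, but holds for an arbitrary measure.

\begin{proposition}\label{prop:dof}
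Let $\mu'\ge(5n)^{-2d}\lambda$ have mass at most $\bar\mu$, and let $\Bm=\int\av\av^\hh d\mu'$. For every cube $I$ of side $2\pi/L$,
\[
\int_I\av^\hh\Bm^{-1}\av\,d\mu'\le Ck_0^d .
\]
\end{proposition}

\begin{proof}
The left side is $\tr(\Bm^{-1}\Bm_I)$, where $\Bm_I=\int_I\av\av^\hh d\mu'\preceq\Bm$. Consider the vectors $\cv$ for which all derivatives of $\cv^\hh\av(\theta)$ of order less than $k$ vanish at the center of $I$. They form a subspace of codimension at most $k^d$. On this subspace, Taylor's formula gives
\[
\sup_I|\cv^\hh\av|\le|\cV|^{1/2}\|\cv\|\,(\pi dA)^k/k! .
\]
Since $\cv^\hh\Bm\cv\ge(5n)^{-2d}\|\cv\|^2$, we get
\[
\frac{\cv^\hh\Bm_I\cv}{\cv^\hh\Bm\cv}\le\bar\mu\,|\cV|\,(5n)^{2d}\frac{(\pi dA)^{2k}}{(k!)^2}.
\]
As $|\cV|\le(3n)^d$, some $k\le Ck_0$ makes this at most $1/|\cV|$. By the min-max principle, all but $k^d$ eigenvalues of $\Bm^{-1}\Bm_I$ are then at most $1/|\cV|$. The others are at most $1$. Hence the trace is at most $k^d+1$.
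\end{proof}

\subsection{Tapered Spatial Smoothing}
Let $\cU=\{1,\dots,L\}^d$. For $u\in\cU$ put
\[
w_u=\prod_{i=1}^d\frac{2}{L+1}\sin^2\frac{\pi u_i}{L+1},
\]
so that $\sum_uw_u=1$. For a matrix $\Am$ indexed by $\cV+\cU$, let
\[
\cM(\Am)=\sum_{u\in\cU}w_u\,\Am[\cV+u],
\]
where $\Am[\cV+u]$ is the principal submatrix on $\cV+u$. Clearly $\|\cM(\Am)\|\le\|\Am\|$.

We use the following consequence of \cite[Cor.~2]{KL}. Let $\widehat\Am$ be the sample covariance of $T$ independent $\CN(0,\Am)$ vectors, where $\|\Am\|\le C$ and $\tr\Am\le r$. For $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:KL}
\|\widehat\Am-\Am\|\le C'\Big(\sqrt{\frac{r+x}{T}}+\frac{r+x}{T}\Big).
\end{equation}
The complex case follows from the real one by stacking real and imaginary parts.

\begin{proposition}\label{prop:smooth}
Let $\mathbf{z}_1,\dots,\mathbf{z}_T$ be independent copies of a stationary circularly symmetric Gaussian field on $\Z^d$, observed on $\cV+\cU$. Suppose that its spectral measure $\mu$ satisfies $\mu\ge\lambda$ and has mass at most $\bar\mu$. Let $\Sm_z$ be the sample covariance, $\Rm=\int\av\av^\hh d\mu$ and $v_0=k_0^d+\log(2L)$. Then
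\[
\E\big\|\Rm^{-1/2}(\cM(\Sm_z)-\Rm)\Rm^{-1/2}\big\|\le C\Big(\sqrt{\frac{v_0}{T}}+\frac{v_0}{T}\Big).
\]
\end{proposition}

\begin{proof}
We split $\cM(\Sm_z)$ into ordinary sample covariances, one for each angular cell. For $\omega\in\frac{2\pi}{L}\cU$ put
\[
\mathbf{y}_{t,\omega}=L^{-d/2}\sum_u\sqrt{w_u}\,e^{-j\ip{u}{\omega}}\mathbf{z}_t[\cV+u],
\]
and let $\widehat\Rm_\omega=\frac1T\sum_t\mathbf{y}_{t,\omega}\mathbf{y}_{t,\omega}^\hh$. The discrete Fourier transform is unitary, so $\cM(\Sm_z)=\sum_\omega\widehat\Rm_\omega$. The mean of $\widehat\Rm_\omega$ is
\[
\Rm_\omega=\int|p(\theta-\omega)|^2\av\av^\hh d\mu,
\]
where $p(\theta)=L^{-d/2}\sum_u\sqrt{w_u}e^{j\ip{u}{\theta}}$. Taking expectations gives $\sum_\omega\Rm_\omega=\Rm$.

In one dimension, $|p|\le1$. The second differences of the sequence $\sin(\pi u/(L+1))$, extended by zero, have absolute sum $O(1/L)$. Two summations by parts therefore give $|p(\theta)|\le C(L|\theta|)^{-2}$. Hence, in any dimension,
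\[
|p(\theta)|\le C\chi(\theta),\qquad\chi(\theta)=\prod_i(1+L|\theta_i|)^{-2},
\]
for $\theta\in[-\pi,\pi)^d$. Extend $\chi$ periodically, put $\chi_\omega=\chi(\cdot-\omega)$, and define
\[
\Bm_\omega=\int\av\av^\hh\chi_\omega\,d\mu .
\]
Since $\chi\le1$ and $\sum_\omega\chi_\omega\le C$, we have
\begin{equation}\label{eq:Bsum}
\Rm_\omega\preceq C\Bm_\omega,\qquad\sum_\omega\Bm_\omega\preceq C\Rm .
\end{equation}

Partition the torus into cubes $I$ of side $2\pi/L$. Proposition~\ref{prop:dof} applies to $\mu'=\chi_\omega\mu$. Using $|p|^2\le C\chi^2$, we obtain
\begin{align*}
\tr(\Bm_\omega^{-1}\Rm_\omega)&\le C\sum_I\Big(\sup_I\chi_\omega\Big)\int_I\av^\hh\Bm_\omega^{-1}\av\,\chi_\omega\,d\mu\\
&\le Ck_0^d .
\end{align*}
Now apply \eqref{eq:KL} to the vectors $\Bm_\omega^{-1/2}\mathbf{y}_{t,\omega}$, and take a union bound over the $L^d$ values of $\omega$. This shows that
\[
\varepsilon=\max_\omega\|\Bm_\omega^{-1/2}(\widehat\Rm_\omega-\Rm_\omega)\Bm_\omega^{-1/2}\|
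\]
has mean at most $C(\sqrt{v_0/T}+v_0/T)$. Finally, \eqref{eq:Bsum} gives
\[
\pm(\cM(\Sm_z)-\Rm)\preceq\varepsilon\sum_\omega\Bm_\omega\preceq C\varepsilon\Rm .\qedhere
\]
\end{proof}

\section{Upper Bound on the Minimax Error}\label{sec:upper}
Let $\alpha<\nu$. Choose $r_0>0$ with $B_{r_0}\subset\Omega$, and put $\Delta=(1-\alpha/\nu)r_0D/3$. By convexity,
\[
(\alpha/\nu)D\Omega+B_{3\Delta}\subset D\Omega .
\]
Fix $\tau>0$ so small that the virtual lattice $\tau\Z^d$ satisfies A3. Set $L=\lfloor\Delta/(\tau\sqrt d)\rfloor$ and
\[
\cV=\tau\Z^d\cap\big((\alpha/\nu)D\Omega+B_\Delta\big),\qquad\cV^+=\cV+\tau\cU .
\]
Proposition~\ref{prop:interp} supplies a matrix $\Wm_1$ that interpolates from $\cR$ to $\cV^+$, and a matrix $\Wm_2$ that interpolates from $\cV$ to $\cY$. Both have norm at most $C$. After rescaling by $\tau$, the map $\cM$ acts on matrices indexed by $\cV^+$. This completes the definition of Algorithm~\ref{alg}.

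\begin{proposition}\label{prop:upper}
If $\rho T\le e^{cD}$ and $D$ is large, Algorithm~\ref{alg} has $\E\ell\le C(\sqrt{v/T}+v/T)$ whenever $\gamma(\cK)\le\rho$.
\end{proposition}

\begin{proof}
The interpolated noise need not be stationary, so we add artificial noise for the analysis. Fix a constant $\sigma\ge\max\{1,\|\Wm_1\|^2\}$. Let $\mathbf{n}_t'\sim\CN(0,\sigma\Id-\Wm_1\Wm_1^\hh)$ be independent of everything else, and put
\begin{align*}
\mathbf{z}_t&=h_t|_{\cV^+}+\Wm_1\mathbf{n}_t+\mathbf{n}_t',\\
\mathbf{e}_t&=\Wm_1h_t|_\cR-h_t|_{\cV^+}.
\end{align*}
The noise in $\mathbf{z}_t$ is white with variance $\sigma$. Hence Proposition~\ref{prop:smooth} applies to $\mathbf{z}_t$, with $\Rm=\Sg_\cV+\sigma\Id$, $\bar\mu=\rho+\sigma$ and $n\asymp L\asymp D$. These values give $v_0\le Cv$.

Let $\Sm_{z+e}$ be the sample covariance of the vectors $\mathbf{z}_t+\mathbf{e}_t=\Wm_1\mathbf{x}_t+\mathbf{n}_t'$. By \eqref{eq:Werr}, $\E\|\mathbf{e}_t\|^2\le C\kappa e^{-2c\Delta}$. Also $\E\|\mathbf{z}_t\|^2\le C\kappa$. Therefore
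\[
\E\|\Sm_{z+e}-\Sm_z\|\le C\kappa e^{-c\Delta}.
\]
Averaging $\Sm_{z+e}$ over the artificial noise gives $\Wm_1\Sm\Wm_1^\hh+\sigma\Id$. Put
\[
\Em_1=\cM(\Wm_1\Sm\Wm_1^\hh)-\Sg_\cV,\qquad\varepsilon=\|\Rm^{-1/2}\Em_1\Rm^{-1/2}\|.
\]
Jensen's inequality, Proposition~\ref{prop:smooth} and $\Rm\succeq\Id$ yield
\[
\E\varepsilon\le C(\sqrt{v/T}+v/T)+C\kappa e^{-c\Delta}.
\]

By \eqref{eq:Werr} again, $\Em_2=\Wm_2\Sg_\cV\Wm_2^\hh-\Sg_\cY$ has norm at most $C\kappa e^{-c\Delta}$. If the constant in $\rho T\le e^{cD}$ is small enough, this is at most $T^{-1/2}\le1$. Consequently
\[
\pm\Wm_2\Em_1\Wm_2^\hh\preceq\varepsilon(\Sg_\cY+\Em_2+\sigma\Wm_2\Wm_2^\hh)\preceq C\varepsilon\Rm_\cY .
\]
Since $\Sh-\Sg_\cY=\Wm_2\Em_1\Wm_2^\hh+\Em_2$, we conclude that $\ell\le C\varepsilon+T^{-1/2}$.
\end{proof}

\section{Lower Bounds on the Minimax Error}\label{sec:lower}
Throughout this section, $D$ is large and $\rho T\le e^{cD}$ for a small $c$. Translating $\cK$ only multiplies the antennas by known phases, so we assume that the origin is interior to $\cK$.

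We use the testing inequalities of Le Cam, Fano and Assouad \cite[Ch.~2]{Tsybakov}. We also use the following bound. If $\Em=\Bm^{-1/2}(\Am-\Bm)\Bm^{-1/2}\succeq-\frac23\Id$, then
\begin{equation}\label{eq:div}
\mathrm{KL}\big(\CN(0,\Am)\,\|\,\CN(0,\Bm)\big)\le\|\Em\|_F^2 ,
\end{equation}
because $x-\log(1+x)\le x^2$ for $x\ge-\frac23$.

\subsection{Beams}
Rescale the angle by $u=D\xi$, and let $\mu$ be the image of $N\gamma$. Any positive measure $\mu$ of mass at most $\kappa$ on a ball $B_{c_0D}$ is admissible, where $c_0$ is a small constant. A \emph{beam} is a function
\[
F(u)=\sum_yc_ye^{j\ip{y}{u}/D},
\]
where $y$ ranges over $\cR$ for a UL beam and over $\cY$ for a DL beam. Put
\[
\|F\|_\mu^2=\int|F|^2d\mu+N\|\cv\|^2 .
\]
This is $N$ times the quadratic form of the noisy covariance at $\bar\cv$. By the Cauchy--Schwarz inequality, every UL beam satisfies
\begin{equation}\label{eq:sup}
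\sup_{u\in\R^d}|F(u)|\le\|F\|_\mu .
\end{equation}
Suppose that $\mu,\mu'\le2\mu_0$, and that two nonzero DL beams satisfy
\begin{equation}\label{eq:sep}
\Big|\int g\bar f\,d(\mu-\mu')\Big|\ge\epsilon\|f\|_{\mu_0}\|g\|_{\mu_0}.
\end{equation}
By the triangle inequality, every matrix then has loss at least $\epsilon/4$ under $\mu$ or under $\mu'$.

\begin{proposition}\label{prop:beam}
There is $b\in(0,1]$ such that the following holds if $c_0$ is small. For every $f\in L^2(\R^d)$ with spectrum in $[-b,b]^d$, there is a DL beam $f^\sharp$ with
\[
N\|\cv\|^2\le C\|f\|_2^2,\qquad\sup_{B_{c_0D}}|f^\sharp-f|\le Ce^{-cD}\|f\|_2 .
\]
\end{proposition}

\begin{proof}
By Beurling's theorem, $\Lambda/\nu$ satisfies A3 with $B_{c_0}$ in place of $\cK$. Take the weights of Proposition~\ref{prop:interp} for this pattern. Choose $b$ and $\Delta\asymp D$ so that $D[-b,b]^d+B_\Delta\subset(\alpha/\nu)D\Omega$. Write $f(u)=\int\varphi(z)e^{j\ip{z}{u}}dz$, and put
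\[
c_y=\int\varphi(z)W(Dz,y)\,dz .
\]
These coefficients vanish off $\cY$, and \eqref{eq:Werr} gives the error bound. By \eqref{eq:Wdecay} and the Cauchy--Schwarz inequality,
\[
|c_y|^2\le CD^{-d}\int|\varphi(z)|^2|W(Dz,y)|\,dz .
\]
Summing over $y$ and applying Plancherel's theorem gives the first bound.
\end{proof}

\subsection{One Weak Path}
\begin{proposition}\label{prop:weak}
$\risk\ge c\min\{1,\sqrt{\log N/T}\}$.
\end{proposition}

\begin{proof}
Take $J\asymp D$ points $u_i=(2i/b,0,\dots,0)$ in $B_{c_0D}$, and let $\mu_i=\epsilon\delta_{u_i}$ with $\epsilon\le1$. By \eqref{eq:div}, the law of the pilots under $\mu_i$ has divergence at most $T\epsilon^2$ from that of pure noise.

The function $f=\psi_{1,b}(\cdot-u_i)$ equals $1$ at $u_i$ and has modulus at most $1/2$ at every other $u_{i'}$. Taking both beams equal to $f^\sharp$, we obtain \eqref{eq:sep} for $\mu_i$ and $\mu_{i'}$, with $\mu_0=\mu_i+\mu_{i'}$ and with $c\epsilon$ in place of $\epsilon$. Fano's inequality with $\epsilon=\min\{1,\frac12\sqrt{\log J/T}\}$ completes the proof.
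\end{proof}

\subsection{A Cluster of Strong Paths}
The second term of $v$ comes from many strong paths inside one resolution cell. We split each path into two nearby atoms and move power between them. Each move is hard to detect. However, all the moves affect the one DL beam that nearly nulls the cluster, so their effects on the loss add up.

\begin{proposition}\label{prop:cluster}
$\risk\ge c\min\{1,\sqrt{k^d/T}\}$ for an integer $k\asymp\log\kappa/\log\log\kappa$.
\end{proposition}

\begin{proof}
\emph{Construction.} For a large integer $k$, put
\[
J=k^d,\quad\delta=k^{-d-2},\quad t_0=\frac{k+1}{b},\quad h=k^{-C_1k}.
\]
The constants in $k^{O(k)}$ below do not depend on $C_1$. We choose $C_1$ so large that each quantity written as $hk^{O(k)}$ is at most $1/J$. Let
\[
p(t)=t_0^{-k}\prod_{a=1}^k(t-a\delta),\qquad q=\psi_{k+1,b}.
\]
Since $k\delta\le1/k$ and $t_0\ge2$,
\begin{equation}\label{eq:p}
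\begin{aligned}
|p(t)|&\le2\max\{1,|t|/t_0\}^k&&\text{for all real }t,\\
|p(t)|&\ge1/2&&\text{for }|t|\ge t_0 .
\end{aligned}
\end{equation}
Let $\mathcal E=\{1\}\times\{1/k,2/k,\dots,1\}^{d-1}$ be a set of directions. Fix a constant $A\ge1$ such that $t\mapsto F(te)$ has exponential type at most $A$ for every UL beam $F$ and every $e\in\mathcal E$. Write $\mathcal G=(2A)^{-1}\Z$.

The measure $\mu_0$ consists of the following atoms.
\begin{itemize}
\item For each of the $J$ indices $i=(a,e)$, with $1\le a\le k$ and $e\in\mathcal E$, there are atoms at $\zeta_i=a\delta e$ and $\zeta_i'=(a\delta+h)e$. Each has mass $P_i=p(a\delta+h)^{-2}$.
\item There is an atom of mass $Jp(0)^{-2}$ at the origin.
\item There is an atom of mass $p(t)^{-2}$ at $te$, for each $e\in\mathcal E$ and each $t\in\mathcal G$ with $0<|t|\le t_0$. These number $O(J)$.
\end{itemize}
We have $h^{-2}\le P_i\le h^{-2}k^{O(k)}$, and the other masses are at most $k^{O(k)}$. The total mass is thus at most $k^{C_2k}$ for a constant $C_2$. Let $k$ be the largest integer with $k^{C_2k}\le\kappa$. Then $k\asymp\log\kappa/\log\log\kappa=o(D)$, so $\mu_0$ is admissible.

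\emph{Step 1: the UL barely separates a pair.} We claim that every UL beam satisfies
\begin{equation}\label{eq:pair}
\sqrt{P_i}\,|F(\zeta_i')-F(\zeta_i)|\le CJ^{-1/2}\|F\|_{\mu_0}.
\end{equation}
Let $\|F\|_{\mu_0}=1$, fix $e$, and put $\varphi(t)=F(te)$. Let $Q$ be the polynomial of degree less than $k$ that agrees with $\varphi$ at the zeros of $p$. Then $G=(\varphi-Q)/p$ is entire, has exponential type at most $A$, and is bounded on $\R$.

The atoms at the points $\zeta_i$ give $|\varphi(a\delta)|\le h$. Lagrange's formula reads
\[
\frac{Q(t)}{p(t)}=\sum_a\frac{\varphi(a\delta)}{p'(a\delta)(t-a\delta)} .
\]
It shows that $|Q/p|\le hk^{O(k)}$ on $\mathcal G$, and that $|Q'|\le hk^{O(k)}$ on $[0,1]$.

The atom at the origin gives $|\varphi(0)/p(0)|\le J^{-1/2}$. The remaining atoms give $|\varphi/p|\le1$ at the other points of $\mathcal G\cap[-t_0,t_0]$. For $|t|\ge t_0$, \eqref{eq:sup} and \eqref{eq:p} give $|\varphi/p|\le2$. Hence
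\[
|G(0)|\le2J^{-1/2},\qquad\sup_{\mathcal G}|G|\le3 .
\]
Bernstein's inequality states that $\sup_\R|G'|\le A\sup_\R|G|$. Every real point lies within $1/(4A)$ of $\mathcal G$, so $\sup|G|\le3+\frac14\sup|G|$. It follows that $\sup|G'|\le4A$, and therefore
\[
|G(a\delta+h)|\le2J^{-1/2}+4A(k+1)\delta\le CJ^{-1/2}.
\]
Finally,
\begin{align*}
F(\zeta_i')-F(\zeta_i)={}&Q(a\delta+h)-Q(a\delta)\\
&+p(a\delta+h)G(a\delta+h).
\end{align*}
After multiplication by $\sqrt{P_i}$, the first line on the right is at most $hk^{O(k)}$ in modulus. The second has modulus $|G(a\delta+h)|$. This proves \eqref{eq:pair}.

\emph{Step 2: one DL beam sees all the pairs.} Let $f(u)=p(u_1)q(u)$, which has spectrum in $[-b,b]^d$. By \eqref{eq:psi} and \eqref{eq:p}, $|f(u)|\le2\prod_l\min\{1,t_0/|u_l|\}$, so $\|f\|_2^2\le CJ$. Moreover, $f(\zeta_i)=0$. The origin contributes $J$ to $\int|f|^2d\mu_0$, and every other atom contributes at most $1$. Hence $\int|f|^2d\mu_0\le CJ$.

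For $i=(a,e)$, let $\Pi_i$ be the polynomial that equals $1$ at $\zeta_i'$ and $0$ at the other points $\zeta_{i'}'$, built as a product of univariate Lagrange polynomials. The factor in $u_1$ uses the nodes $a'\delta+h$, $1\le a'\le k$. The factor in each other variable uses the nodes $(a\delta+h)l/k$, $1\le l\le k$. Thus $\Pi_i$ has degree less than $k$ in each variable, and its coefficients are at most $k^{O(k)}$.

For $s\in\{0,\pm1\}^J$, put
\[
g=q\sum_{i=(a,e)}s_i\,p(a\delta+h)\,\Pi_i .
\]
This function also has spectrum in $[-b,b]^d$. Since $|p(a\delta+h)|\le h$, each of $\|g\|_2$, $\sup|g|$ and $\sup_{B_1}\|\nabla g\|$ is at most $hk^{O(k)}$. Furthermore,
\[
\sqrt{P_i}\,|g(\zeta_i')|\le1,\qquad\sqrt{P_i}\,|g(\zeta_i')-g(\zeta_i)|\le hk^{O(k)} .
\]
Hence $\int|g|^2d\mu_0\le CJ$. If $s$ has at least $J/8$ nonzero entries, then
\begin{equation}\label{eq:gain}
\sum_is_iP_i\big[(gf)(\zeta_i')-(gf)(\zeta_i)\big]=\sum_is_i^2q(\zeta_i')^2\ge\frac{J}{16},
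\end{equation}
because $q^2\ge1/2$ on the cluster.

Now replace the real functions $f,g$ by the DL beams $f^\sharp,g^\sharp$ of Proposition~\ref{prop:beam}. The change in $L^2(\mu_0)$ is at most $Ce^{-cD}\sqrt{\kappa J}=o(\sqrt J)$. So the sum in \eqref{eq:gain}, with $g^\sharp\overline{f^\sharp}$ in place of $gf$, has modulus at least $J/32$. Also $\|f^\sharp\|_{\mu_0}\|g^\sharp\|_{\mu_0}\le CJ$.

\emph{Step 3: testing.} For $\omega\in\{\pm1\}^J$ and $\epsilon\le1/2$, let
\[
\mu_\omega=\mu_0+\epsilon\sum_i\omega_iP_i(\delta_{\zeta_i'}-\delta_{\zeta_i}).
\]
These measures have the same mass as $\mu_0$, and $\frac12\mu_0\le\mu_\omega\le\frac32\mu_0$.

Whiten the UL by its noisy covariance under $\mu_0$. The atoms of the $i$-th pair then contribute $\av_i\av_i^\hh$ and $\av_i'\av_i'^\hh$, where $\|\av_i\|,\|\av_i'\|\le1$. By \eqref{eq:pair}, $\|\av_i'-\av_i\|\le CJ^{-1/2}$. Flipping $\omega_i$ thus changes the whitened covariance by at most $C\epsilon J^{-1/2}$ in Frobenius norm. By \eqref{eq:div}, neighboring hypotheses have divergence at most $CT\epsilon^2/J$. With $\epsilon=c\min\{1,\sqrt{J/T}\}$, their total variation distance is at most $1/2$.

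Given any estimator, let $\widehat\omega$ be the hypothesis under which its output has the smallest loss. By Assouad's lemma, for some $\omega$ the expected Hamming distance between $\widehat\omega$ and $\omega$ is at least $J/4$. This distance is then at least $J/8$ with probability at least $1/7$. On that event, Step 2 with $s=(\omega-\widehat\omega)/2$ gives \eqref{eq:sep} for $\mu_\omega$ and $\mu_{\widehat\omega}$, with $c\epsilon$ in place of $\epsilon$. By the choice of $\widehat\omega$, the loss under $\mu_\omega$ is at least $c\epsilon/4$.
\end{proof}

\subsection{Beyond the UL Aperture}
\begin{proposition}\label{prop:beyond}
If $\alpha>\nu$, then $\risk\ge c$.
\end{proposition}

\begin{proof}
We return to the variable $\xi$. Let $w$ be the width of $\Omega$ along the first axis. Every UL lag $y\in\cR-\cR$ has $|y_1|\le Dw$. Some DL lag $s\in\cY-\cY$ has $s_1\ge(\alpha/\nu)Dw-o(D)$. Hence $\|y\pm s\|\ge cD$ for all UL lags.

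Choose $b'$ with $[-b',b']^d\subset\cK$, and let $\phi$ be the density with Fourier transform $\psi_{m,b'}$. Take $m\asymp D$ small enough that $|\psi_{m,b'}|\le e^{-m}$ outside $B_{cD}$. Put
\[
\gamma_\pm(d\xi)=\tfrac{\rho}{2}\,\phi(\xi)\big(1\pm\cos\ip{s}{\xi}\big)\,d\xi .
\]
Both measures have mass at most $\rho$. At a lag $y$, their covariances differ by
\[
\tfrac{\rho}{2}\big(\psi_{m,b'}(y+s)+\psi_{m,b'}(y-s)\big).
\]
All UL entries therefore differ by at most $\rho e^{-m}$. By \eqref{eq:div}, the divergence between the two laws of the pilots is at most $T\kappa^2e^{-2m}=o(1)$.

The DL entries at lag $s$ differ by at least $\rho(1-e^{-m})/2$, while the diagonal entries of $\Rm_\cY$ are at most $2\rho$. So every matrix has loss at least $(1-e^{-m})/8$ under one of the two PSFs. Le Cam's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The upper bound in part 1 follows from Proposition~\ref{prop:upper}. The lower bound follows from Propositions~\ref{prop:weak} and~\ref{prop:cluster}, since $v\asymp\max\{\log N,k^d\}$. Part 2 is Proposition~\ref{prop:beyond}. \hfill$\square$

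\section{Extension to the Whole DL Array}
We now work in the setting of Section~\ref{sec:whole}. Fix $\alpha\in(1/2,\nu)$. Algorithm~\ref{alg} estimates the DL covariance of a cube of $n^d$ antennas, where $n/M\to\alpha$, with $\sup_\gamma\E\ell\to0$. By stationarity, this estimate serves every translate of the cube.

\subsection{PSFs That the UL Cannot Distinguish}\label{sec:combs}
Both converses use one family of PSFs. Assume again that the origin is interior to $\cK$. Fix $b>0$ with $[-2b,2b]^d\subset\cK$ and $2b\le\pi\nu$. Fix a small $\delta>0$. Here constants may also depend on $b$, $\delta$ and $\rho$. We write $\check\mu(y)=\int e^{jy\xi}\mu(d\xi)$.

On $\R$, let $\phi$ be the convolution of the uniform density on $[-b,b]$ with the density whose Fourier transform is $\psi_{m,\delta b}$, where $m=\lfloor\delta^2bM/e\rfloor$. Then $\phi\le1/(2b)$, with equality for $|\xi|\le(1-\delta)b$, and $\phi$ vanishes for $|\xi|>(1+\delta)b$. By \eqref{eq:psi},
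\begin{equation}\label{eq:tail}
|\check\phi(y)|\le\big(\delta M/(e|y|)\big)^m .
\end{equation}
Put $s'=\lceil(1+\delta)\nu M\rceil$ and $s=s'/\nu$. For $\beta\in\{0,1\}$, define the comb
\[
\pi_\beta=\frac{2\pi}{s}\sum_{\xi\in\frac{2\pi}{s}(\Z+\beta/2)}\phi(\xi)\,\delta_\xi .
\]
Poisson summation gives
\[
\check\pi_\beta(y)=\sum_{l\in\Z}(-1)^{l\beta}\check\phi(y+ls).
\]
By \eqref{eq:tail}, $\check\pi_\beta=\check\phi+O(e^{-cM})$ on $[-M,M]$. The odd terms cancel in $(\check\pi_0+\check\pi_1)/2$. Since $\nu>1/2$, this average equals $\check\phi+O(e^{-cM})$ on $[-M/\nu,M/\nu]$.

Let $\rho_0=(1+\rho)/2$. For $\beta\in\{0,1\}^d$, put
\[
\gamma_\beta=\rho_0\,\pi_{\beta_1}\otimes\dots\otimes\pi_{\beta_d},\qquad\bar\gamma=\rho_0\,\phi^{\otimes d}.
\]
For large $M$ these PSFs have mass in $[1,\rho]$. They have three further properties.

\smallskip
\noindent(a) By \eqref{eq:div} and $\log T=o(M)$, the law of the pilots under each $\gamma_\beta$ is within total variation $o(1)$ of the law under $\bar\gamma$.

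\noindent(b) The average over $\beta$ of $\Sg_{\rm dl}(\gamma_\beta)$ differs from $\Sg_{\rm dl}(\bar\gamma)$ by $O(e^{-cM})$ in norm.

\noindent(c) The matrix $\Sg_{\rm dl}(\bar\gamma)$ is multilevel Toeplitz. Its symbol $w$ satisfies $w\le w_0=\rho_0(\pi\nu/b)^d$, with equality on the cube where all $|\theta_i|\le(1-\delta)b/\nu$.

\subsection{Proof of Theorem \ref{thm:power}}
\emph{Achievability.} Split the array into $2^d$ boxes with sides at most $\lceil M/2\rceil\le n$. Let $\Sg_b$ be the corresponding block-diagonal part of $\Sg_{\rm dl}$. Let $\Sh_b$ be its estimate, assembled from principal submatrices of $\Sh$. Then
\[
\Sg_{\rm dl}\preceq2^d\Sg_b,\qquad\pm(\Sh_b-\Sg_b)\preceq\ell(\Sg_b+\Id).
\]
The first inequality is Cauchy--Schwarz over the blocks.

Choose the eigenvectors of $\Sh_b$, each supported in one block, in decreasing order of eigenvalue. Then $\tr(\Pm_k\Sg_{\rm dl})=\tr(\Pm_k\Sg_b)$. Write $s_k=s_k(\Sg_b)$, and note that $s_k\ge k\gamma(\cK)\ge k$. Comparing $\Pm_k$ with the optimal projection for $\Sg_b$ gives
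\[
\tr(\Pm_k\Sg_b)\ge s_k-2\ell(s_k+k)\ge(1-4\ell)s_k .
\]
Since $s_k\ge2^{-d}s_k(\Sg_{\rm dl})$, we obtain $\vartheta\le1-2^{-d}+4\ell$.

\emph{Converse.} Take $\delta$ so small that $(1+\delta)\nu+\delta<1$ and $\delta<\nu$. In one dimension, let $F_0(\xi)$ be the DL response of the unit vector that is constant on $\lfloor\delta M\rfloor$ consecutive antennas. Adding a signed copy, shifted by $s'$ antennas, and normalizing gives a unit vector with response
\[
F_0(\xi)\big(1+(-1)^\beta e^{js\xi}\big)/\sqrt2 .
\]
On the support of $\pi_\beta$, this equals $\sqrt2F_0(\xi)$. The function $|F_0|^2$ is a Fej\'er kernel whose lags are at most $M$. Hence
\[
\int|F_0|^2d\pi_\beta=\int|F_0|^2\phi\,d\xi+o(1)\to\pi\nu/b .
\]
Tensor products of these vectors show that
\[
s_1(\Sg_{\rm dl}(\gamma_\beta))\ge2^dw_0-o(1).
\]
On the other hand, by (b) and (c), any unit vector captures power at most $w_0+o(1)$ on average over $\beta$. Apply this to the first vector chosen by the BS, and use (a). The average over $\beta$ of $\E\vartheta$ is then at least $1-2^{-d}-o(1)$. \hfill$\square$

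\subsection{Proof of Theorem \ref{thm:feedback}}
\emph{Part 1.} We predict each antenna from a window of earlier ones, in the manner of Burg \cite{Burg} and Vecchia \cite{Vecchia}. Take $\alpha$ close enough to $\nu$ that $\alpha^{-d}<a$. Let $\Rm_n$ be the noisy DL covariance on $\{1,\dots,n\}^d$, and let $\widehat\Rm=\Sh+\Id$. We work on the event $\ell\le1/2$, whose probability tends to one uniformly. If $\widehat\Rm$ is not positive definite, the rule outputs $\Id$.

Order the antennas lexicographically. For $p\in\{1,\dots,n\}^d$, let $\widehat\av_p$ be the optimal prediction-error filter for coordinate $p$ from the earlier coordinates, computed under $\widehat\Rm$. Let $\widehat e_p=\widehat\av_p^\hh\widehat\Rm\widehat\av_p$ be its error variance. Then
\begin{gather*}
\sum_p\log\widehat e_p=\log\det\widehat\Rm\le\log\det\Rm_n+\ell n^d,\\
\widehat\av_p^\hh\Rm_n\widehat\av_p/\widehat e_p\le1+2\ell .
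\end{gather*}

For an antenna $i\in\{1,\dots,M\}^d$, call $p$ \emph{admissible} if $0\le i_l-p_l\le M-n$ for every $l$. The translate of the small cube by $i-p$ then lies inside the array. Let $p(i)$ be an admissible index with the smallest $\widehat e_p$. Let $\Qm$ be the covariance of the Gaussian vector whose coordinate $i$, given all earlier coordinates, has the translated predictor and the variance belonging to $p(i)$. The chain rule and stationarity give
\[
\cL=\sum_i\Big(\log\widehat e_{p(i)}+\frac{\widehat\av_{p(i)}^\hh\Rm_n\widehat\av_{p(i)}}{\widehat e_{p(i)}}-1\Big).
\]

Let $y$ be uniform on $(0,1]^d$, and put $i_l=\lceil My_l\rceil$ and $p_l=\lceil ny_l\rceil$. Both $i$ and $p$ are uniformly distributed, and $p$ is admissible for $i$. Therefore
\[
M^{-d}\sum_i\log\widehat e_{p(i)}\le n^{-d}\sum_p\log\widehat e_p ,
\]
and we obtain
\begin{equation}\label{eq:cost}
\cL\le(M/n)^d\log\det\Rm_n+3\ell N .
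\end{equation}
Since $\Rm_M\succeq\Id$, we have $\log\det\Rm_n\le\log\det\Rm_M=\cI$. This proves the uniform statement.

With $\widehat\Rm=\Rm_n$, the argument for \eqref{eq:cost} applies to any $n\le M$. As $\cI\le\cL$, it shows that the nonnegative sequence $n^{-d}\log\det\Rm_n$ is nonincreasing. For fixed $\gamma$ this sequence converges, and \eqref{eq:cost} gives $\cL-\cI\le o(N)+3\ell N$.

\emph{Part 2.} The cost $\cL(\Qm,\gamma)$ is affine in $\gamma$. By (b), for every $\Qm$ there is therefore a $\beta$ with
\[
\cL(\Qm,\gamma_\beta)\ge\cI(\bar\gamma)-o(1).
\]
By (a), for any rule there is one $\beta$ for which this event has probability at least $2^{-d}-o(1)$ under $\gamma_\beta$.

Jensen's inequality, applied to each eigenvector of the Toeplitz matrix, gives $\cI(\bar\gamma)\ge N\int\log(1+w)\,d\lambda$. By (c),
\[
\cI(\bar\gamma)\ge N\Big(\frac{(1-\delta)b}{\pi\nu}\Big)^d\log\rho_0 .
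\]
In contrast, $\gamma_\beta$ has at most
\[
r=(1+o(1))\,N\big((1+\delta)^2b/\pi\big)^d
\]
atoms. Its DL covariance thus has rank at most $r$ and trace at most $N\rho$. By concavity,
\[
\cI(\gamma_\beta)\le r\log(1+N\rho/r).
\]
Let $M\to\infty$ and then $\rho\to\infty$. The ratio of the two bounds tends to
\[
\Big(\frac{1-\delta}{\nu(1+\delta)^2}\Big)^d,
\]
which exceeds $a$ when $\delta$ is small. For a large fixed $\rho$, the lower bound thus exceeds $a$ times the upper bound by at least $2\epsilon N$, for some $\epsilon>0$. \hfill$\square$

\section{Conclusion}
We have determined what noisy UL pilots reveal about the DL covariance of a filled array when nothing is assumed about the scattering beyond its total power. On any fraction of the aperture smaller than $\nu$, the power along every beam is learned from order $\log N+(\log\kappa/\log\log\kappa)^d$ pilots, and fewer do not suffice. On any larger fraction, subexponentially many pilots do not suffice. On the whole of a uniform array, the worst-case price is a factor $2^d$ in captured power and a factor $\nu^{-d}$ in feedback cost.

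Several cases remain open. We have not optimized the constants in Theorem~\ref{thm:main}, and we do not treat the boundary $\alpha=\nu$. Arrays that do not fill their aperture, such as the circular array discussed in \cite{HKC}, fall outside A3. Finally, our converses stop at exponentially many pilots. With exact data, oversampling permits some extrapolation past the aperture, as follows from the resolution power of Fourier extensions \cite{AH}.

\begin{thebibliography}{99}
\bibitem{HKC} S. Haghighatshoar, M. Barzegar Khalilsarai, and G. Caire, ``Multi-band covariance interpolation with applications in massive MIMO,'' arXiv:1801.03714, 2018.
\bibitem{CMS} R. L. G. Cavalcante, L. Miretti, and S. Sta\'nczak, ``Error bounds for FDD massive MIMO channel covariance conversion with set-theoretic methods,'' arXiv:1804.08461, 2018.
\bibitem{MCS} L. Miretti, R. L. G. Cavalcante, and S. Sta\'nczak, ``FDD massive MIMO channel spatial covariance conversion using projection methods,'' in \emph{Proc. IEEE ICASSP}, 2018.
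\bibitem{Luo} S. Luo, R. Wu, C. Xu, J. Ma, X. Yuan, and X. Wang, ``Affine-projection recovery of continuous angular power spectrum: Geometry and resolution,'' arXiv:2512.23506, 2025.
\bibitem{Yang} T. Yang, M. Barzegar Khalilsarai, S. Haghighatshoar, and G. Caire, ``Structured channel covariance estimation from limited samples for large antenna arrays,'' arXiv:2110.03324, 2021.
\bibitem{DGS} A. Decurninge, M. Guillaud, and D. Slock, ``Channel covariance estimation in massive MIMO frequency division duplex systems,'' arXiv:1602.05741, 2016.
\bibitem{Zerin} M. C. Zerin, ``Mean spatial frequency decoupling for learning-based uplink-to-downlink covariance conversion in FDD massive MIMO,'' arXiv:2610.00596, 2026.
\bibitem{Dual} M. Barzegar Khalilsarai, T. Yang, S. Haghighatshoar, X. Yi, and G. Caire, ``Dual-polarized FDD massive MIMO: A comprehensive framework,'' arXiv:2008.11182, 2020.
\bibitem{ELMM} Y. C. Eldar, J. Li, C. Musco, and C. Musco, ``Sample efficient Toeplitz covariance estimation,'' arXiv:1905.05643, 2019.
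\bibitem{CRZ} T. T. Cai, Z. Ren, and H. H. Zhou, ``Optimal rates of convergence for estimating Toeplitz covariance matrices,'' \emph{Probab. Theory Related Fields}, vol. 156, 2013.
\bibitem{RMB} I. S. Reed, J. D. Mallett, and L. E. Brennan, ``Rapid convergence rate in adaptive arrays,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol. 10, 1974.
\bibitem{KS} J. Krolik and D. Swingler, ``Focused wide-band array processing by spatial resampling,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol. 38, 1990.
\bibitem{SWK} T.-J. Shan, M. Wax, and T. Kailath, ``On spatial smoothing for direction-of-arrival estimation of coherent signals,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol. 33, 1985.
\bibitem{FW} B. Friedlander and A. J. Weiss, ``Direction finding using spatial smoothing with interpolated arrays,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol. 28, 1992.
\bibitem{RR} K. J. Raghunath and V. U. Reddy, ``Finite data performance analysis of MVDR beamformer with and without spatial smoothing,'' \emph{IEEE Trans. Signal Process.}, vol. 40, pp. 2726--2736, 1992.
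\bibitem{Beurling} A. Beurling, ``Local harmonic analysis with some applications to differential operators,'' in \emph{The Collected Works of Arne Beurling}, vol. 2. Birkh\"auser, 1989.
\bibitem{Slepian} D. Slepian, ``Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: The discrete case,'' \emph{Bell Syst. Tech. J.}, vol. 57, 1978.
\bibitem{KL} V. Koltchinskii and K. Lounici, ``Concentration inequalities and moment bounds for sample covariance operators,'' \emph{Bernoulli}, vol. 23, pp. 110--133, 2017.
\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Burg} J. P. Burg, ``Maximum entropy spectral analysis,'' Ph.D. dissertation, Stanford University, 1975.
\bibitem{Vecchia} A. V. Vecchia, ``Estimation and model identification for continuous spatial processes,'' \emph{J. Roy. Statist. Soc. B}, vol. 50, 1988.
\bibitem{AH} B. Adcock and D. Huybrechs, ``On the resolution power of Fourier extensions for oscillatory functions,'' arXiv:1105.3426, 2011.
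\end{thebibliography}

\end{document}
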